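\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\on}{\operatorname}
\newcommand{\Fun}{\mathbb{F}_1}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\U}{\on{U}}
\newcommand{\ad}{\on{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HQ}{\mathbf{H}_{\Q}}
\newcommand{\HQe}{\widetilde{\mathbf{H}}_{\Q}}
\newcommand{\VFun}{\on{Vect}(\Fun)}
\newcommand{\RepQ}{\on{Rep}(\Q,\Fun)}

\begin{document}

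\title[Serre relations over $\Fun$ by counting arrows]
{Serre relations in Hall algebras over $\Fun$\\ by counting arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szczesny showed that the enveloping algebra of the derived Borel subalgebra of a
symmetric Kac-Moody algebra maps, as a Hopf algebra, to the extended Hall algebra
of the corresponding quiver over $\Fun$. We give a short proof. A representation
over $\Fun$ is a labelled directed graph, and each commutator in the Hall algebra
adds at least one arrow. The Serre element is therefore supported on graphs with
more arrows than its dimension vector allows, and so it vanishes. The same count
exhibits root spaces in the kernel of the homomorphism.
\end{abstract}

\maketitle

\section{Introduction}

In linear algebra over $\Fun$, the ``field with one element'', finite pointed sets
stand in for vector spaces and partial injections for linear maps. Szczesny
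\cite{Sz} introduced the category $\RepQ$ of representations of a quiver $\Q$ in
this setting, together with its Hall algebra $\HQ$. The elements of $\HQ$ are
finitely supported functions on isomorphism classes, and they multiply by the rule
\[
(fg)(M)=\sum_{L\leq M} f(M/L)\,g(L),
\]
where $L$ runs over the subrepresentations of $M$. This is a Hopf algebra, and
adjoining a Cartan part gives a larger one, $\HQe$.

Let $\g=\n_-\oplus\h\oplus\n_+$ be the Kac-Moody algebra of the graph underlying
$\Q$, with Cartan matrix $(a_{ij})$ and derived Borel subalgebra $\bb'$. Write
$[S_i]$ for the delta function of the one-dimensional representation at the vertex
$i$, and $Z_i\in\HQe$ for the Cartan element defined in section \ref{extended}.
Our purpose is to give a simpler proof of the following result
\cite[Theorem 1 and Section 8]{Sz}.

\begin{theorem}[Szczesny]\label{main}
Let $\Q$ be a finite quiver with no self-loops; multiple edges and oriented cycles
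are permitted. Let $\HQ$ be the Hall algebra either of all representations of $\Q$
over $\Fun$ or of the nilpotent ones. There is a unique Hopf algebra homomorphism
\[
\rho:\U(\bb')\rightarrow\HQe,\qquad e_i\mapsto [S_i],\quad h_i\mapsto Z_i,
\]
and it restricts to a Hopf algebra homomorphism $\rho':\U(\n_+)\rightarrow\HQ$.
\end{theorem}

This is an analogue at $q=1$ of the theorem of Ringel and Green \cite{R1,G} on
quantum groups and Hall algebras over $\mathbb{F}_q$. Its substance is the Serre
relation
\begin{equation}\label{serre}
(\ad [S_i])^{1-a_{ij}}\,[S_j]=0,\qquad i\neq j.
\end{equation}
We prove \eqref{serre} by viewing representations as directed graphs and counting
their arrows. Each commutator adds an arrow, so the left-hand side is supported on
graphs with at least $1-a_{ij}$ arrows. A representation of the relevant dimension
vector has at most $-a_{ij}$.

Two other approaches should be compared with this one. The proof in \cite{Sz}
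adapts the computation over $\mathbb{F}_q$, for which see \cite{S}. It expands
\eqref{serre} in divided powers, describes the three-step flags in a representation
through kernels and images of the edge maps, counts these flags, and evaluates an
alternating sum of binomial coefficients. Closer to ours is an argument familiar
from the Lie algebras of Ringel \cite{R2} and Riedtmann \cite{Rie}; see also
\cite{FMV}, and \cite{IW} for a version with bound quivers. There one first shows
that the functions supported on indecomposables are closed under commutators, and
then that no indecomposable has the dimension vector in question. This can be
carried over to $\Fun$ using the description of the primitive elements of $\HQ$ in
\cite[Section 6]{Sz}.

We borrow from the second approach the idea that split extensions cancel in a
commutator. Recording the cancellation by the number of arrows makes it unnecessary
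to consider indecomposables or primitive elements. Our proof of \eqref{serre} uses
only the formula for the product, and does not even need its associativity.
Filtrations of Hall algebras whose leading terms are the split extensions occur in
work on PBW bases \cite{BG,FFR}, and the description of $\Fun$-representations by
graphs is taken from Jun and Sistko \cite{JS}. We have not seen the filtration by
arrows applied to the Serre relations before.

Sections \ref{reps}--\ref{KM} set up the objects in Theorem \ref{main}. They contain
nothing new, but they include the verification of the Hopf structure, so that no
result of \cite{Sz} is assumed. The theorem is proved in section \ref{proof}. In
section \ref{kernel} we apply the same count to the kernel of $\rho$.

\section{Representations of quivers as graphs}\label{reps}

Fix a finite quiver $\Q$ without self-loops, with vertex set $\I$ and edge set
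$\E$. An edge $\gamma$ runs from $\gamma'$ to $\gamma''$. The standard basis of
$\ZZ^{\I}$ is denoted $(\alpha_i)_{i\in\I}$.

\begin{definition}
A \emph{representation} of $\Q$ over $\Fun$ consists of finite pointed sets
$(V_i,0)$ for $i\in\I$, and pointed maps
$\phi_\gamma:V_{\gamma'}\rightarrow V_{\gamma''}$ for $\gamma\in\E$, each injective
outside $\phi_\gamma^{-1}(0)$. Its \emph{dimension vector} is
$\sum_i(|V_i|-1)\alpha_i$. It is \emph{nilpotent} if the composite of the maps
along every sufficiently long path is zero.
\end{definition}

We identify a representation $M$ with the following labelled graph, its coefficient
quiver \cite{R3,JS}. The \emph{points} over $i$ are the non-zero elements of $V_i$.
Whenever $\phi_\gamma(x)=y\neq0$, there is an \emph{arrow} $x\rightarrow y$ labelled
$\gamma$. The words ``vertex'' and ``edge'' will always refer to $\Q$. Unwinding
the definitions gives the following dictionary.

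\begin{enumerate}
\item Two distinct arrows with the same label have distinct tails and distinct
heads.
\item Any set $L$ of points of $M$, taken with the arrows having both ends in $L$,
is a representation. It is a subrepresentation, written $L\leq M$, precisely when
no arrow leads from $L$ to $M\setminus L$. In that case $M/L$ is $M\setminus L$.
\item The direct sum $M\oplus N$ is the disjoint union. Its subrepresentations are
the $K\oplus L$ with $K\leq M$ and $L\leq N$.
\item $M$ is nilpotent precisely when it has no oriented cycle. This property is
preserved by passing to subsets and to disjoint unions.
\end{enumerate}

Let $S_i$ be the representation consisting of one point over $i$ and no arrows.
By (1), a representation $M$ of dimension vector $\alpha=\sum_i d_i\alpha_i$
satisfies
\begin{equation}\label{bound}
\#\{\text{arrows of }M\}\;\leq\; m(\alpha):=\sum_{\gamma\in\E}
\min(d_{\gamma'},d_{\gamma''}).
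\end{equation}

\section{The Hall algebra}\label{hall}

From now on ``representation'' may be read throughout either as ``arbitrary
representation'' or as ``nilpotent representation''. By (4), everything below is
valid in both readings.

Let $\HQ$ be the space of finitely supported $\CC$-valued functions on isomorphism
classes of representations, and let $[M]$ be the delta function at $M$. Dimension
vectors give a grading $\HQ=\bigoplus_\alpha\HQ[\alpha]$ with finite-dimensional
pieces. We regard elements of $\HQ\otimes\HQ$ as functions of two representations,
and set
\begin{equation}\label{prod}
(fg)(M)=\sum_{L\leq M}f(M/L)\,g(L),\qquad (\Delta f)(M,N)=f(M\oplus N).
\end{equation}

\begin{lemma}[\cite{Sz}]\label{hopf}
With these operations $\HQ$ is a graded Hopf algebra, in which each $[S_i]$ is
primitive.
\end{lemma}

\begin{proof}
Both operations respect the grading. The unit is $[0]$ and the counit is
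$f\mapsto f(0)$. Either bracketing of $fgk$ takes the value
$\sum_{K\leq L\leq M}f(M/L)g(L/K)k(K)$ at $M$, and $\Delta$ is coassociative since
$\oplus$ is associative. By (3),
\[
\Delta(fg)(M,N)=\sum_{K\leq M,\;L\leq N}f(M/K\oplus N/L)\,g(K\oplus L)
=(\Delta f\cdot\Delta g)(M,N).
\]
Also $\Delta[0]=[0]\otimes[0]$ and $(fg)(0)=f(0)g(0)$. Thus $\HQ$ is a graded
bialgebra with $\HQ[0]=\CC$, and any such bialgebra has a degree-preserving
antipode. Finally, $[S_i]$ is primitive because a single point splits as a disjoint
union only in the two trivial ways.
\end{proof}

\subsection{The extended Hall algebra}\label{extended}

Put $\h_{\Q}=\on{Hom}(\ZZ^{\I},\CC)$. Each $Z\in\h_{\Q}$ defines a derivation of
$\HQ$, acting on $\HQ[\alpha]$ by the scalar $Z(\alpha)$, and these derivations
commute. Let $\HQe=\on{Sym}(\h_{\Q})\otimes\HQ$ be the resulting skew polynomial
algebra. It is generated by the algebras $\on{Sym}(\h_{\Q})$ and $\HQ$, subject to
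\begin{equation}\label{cartan}
[Z,f]=Z(\alpha)f,\qquad Z\in\h_{\Q},\ f\in\HQ[\alpha].
\end{equation}
We extend the coproduct, counit and antipode by sending $Z$ to
$Z\otimes1+1\otimes Z$, to $0$, and to $-Z$ respectively. This is consistent with
\eqref{cartan}, because all three maps preserve degree on $\HQ$. The Hopf algebra
axioms hold on generators, and hence on $\HQe$.

Let $a_{ii}=2$, and for $i\neq j$ let $-a_{ij}$ be the number of edges between $i$
and $j$, in either direction. Define $Z_i\in\h_{\Q}$ by $Z_i(\alpha_j)=a_{ij}$.

\section{Background on Kac-Moody algebras}\label{KM}

Let $\g$ be the Kac-Moody algebra of the symmetric matrix $(a_{ij})$. As in
\cite{Sz}, we use its standard presentation
\cite[Theorems 1.2 and 9.11]{Kac}: the subalgebra $\n_+$ has generators $e_i$,
$i\in\I$, and defining relations
\begin{equation}\label{rel1}
(\ad e_i)^{1-a_{ij}}\,e_j=0,\qquad i\neq j.
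\end{equation}
The derived Borel subalgebra $\bb'=\bigoplus_i\CC h_i\oplus\n_+$ is the semidirect
product in which
\begin{equation}\label{rel2}
[h_i,h_j]=0,\qquad [h_i,e_j]=a_{ij}e_j .
\end{equation}
Hence $\U(\bb')$ is the associative algebra with generators $e_i,h_i$ and relations
\eqref{rel1} and \eqref{rel2}. Its Hopf structure makes these generators primitive.

\section{Construction of the homomorphism $\rho$}\label{proof}

For $p\geq0$, let $F^p\subset\HQ$ be the space of functions that vanish on every
representation with fewer than $p$ arrows. In particular $F^0=\HQ$.

\begin{lemma}\label{key}
If $f\in F^p$ and $g\in F^q$, then $fg-gf\in F^{p+q+1}$.
\end{lemma}

\begin{proof}
Let $M$ have at most $p+q$ arrows. If a term $f(M/L)g(L)$ of $(fg)(M)$ is non-zero,
then at least $p$ arrows lie inside $M\setminus L$ and at least $q$ lie inside $L$.
No arrow is left to join these two sets. Conversely, any set of points joined by no
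arrow to its complement is a subrepresentation. Therefore
\[
(fg)(M)=\sum_{L}f(M\setminus L)\,g(L),
\]
where $L$ runs over the sets of points joined by no arrow to their complement.
The same holds with $f$ and $g$ exchanged, and the substitution
$L\mapsto M\setminus L$ turns one sum into the other. So $(fg)(M)=(gf)(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $i\neq j$, and put $n=1-a_{ij}$ and $\alpha=n\alpha_i+\alpha_j$. Applying Lemma
\ref{key} $n$ times gives
\[
(\ad[S_i])^n\,[S_j]\in F^n\cap\HQ[\alpha].
\]
In the sum \eqref{bound} defining $m(\alpha)$, each edge between $i$ and $j$
contributes $1$. Since $\Q$ has no self-loops, every other edge has an end outside
$\{i,j\}$ and contributes $0$. Thus a representation of dimension vector $\alpha$
has at most $-a_{ij}=n-1$ arrows, and $F^n\cap\HQ[\alpha]=0$.

This shows that the $[S_i]$ satisfy \eqref{rel1}. The relations \eqref{rel2} hold
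for $Z_i$ and $[S_j]$ by the definition of $\HQe$. So $e_i\mapsto[S_i]$,
$h_i\mapsto Z_i$ extends uniquely to an algebra homomorphism $\rho$. It sends
primitive generators to primitive elements, and is therefore a Hopf algebra
homomorphism. It maps $\U(\n_+)$ into $\HQ$, since each $[S_i]$ lies in $\HQ$.
\end{proof}

\section{Root spaces in the kernel}\label{kernel}

The count applies equally to any iterated commutator of the $[S_i]$. For
$\alpha=\sum_i d_i\alpha_i$, write $|\alpha|=\sum_i d_i$.

\begin{corollary}\label{roots}
If $\alpha$ is a positive root with $m(\alpha)<|\alpha|-1$, then $\rho$ vanishes on
the root space $\g_\alpha$.
\end{corollary}

\begin{proof}
The space $\g_\alpha$ is spanned by Lie monomials in the $e_i$ involving
$|\alpha|-1$ brackets. By Lemma \ref{key} their images lie in
$F^{|\alpha|-1}\cap\HQ[\alpha]$, which is zero by \eqref{bound}.
\end{proof}

The following two cases were obtained in, or follow from, \cite[Sections 5 and
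8]{Sz}, where the indecomposable representations of trees are classified.

\begin{example}
Let $\Q$ be of type $D_4$, with any orientation and with central vertex $2$. The
highest root $\alpha=\alpha_1+2\alpha_2+\alpha_3+\alpha_4$ has $m(\alpha)=3$ and
$|\alpha|-1=4$. Hence $\rho$ is not injective.
\end{example}

\begin{example}
More generally, let $\Q$ be a tree and $\alpha=\sum_i d_i\alpha_i$ a positive root
with $d_k\geq2$ for some $k$. Assigning to each edge its end farther from $k$ is a
bijection $\E\rightarrow\I\setminus\{k\}$. It follows that
$m(\alpha)\leq|\alpha|-d_k<|\alpha|-1$, and so $\rho(\g_\alpha)=0$.
\end{example}

\end{document}
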